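\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Non-radial blow up profiles for a quasilinear reaction-diffusion
equation and packings of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-radial self-similar solutions with single point blow up for
$$
u_t=\Delta u^m+u^p,\qquad p>m>1,
$$
in every dimension $N\geq2$. Such solutions have been computed numerically since
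the 1980s, but a proof of their existence was missing. We show that, for $p$
close to $m$, they are governed by packings of equal balls. On the one hand,
every \emph{rigid} packing of $k$ balls gives a blow up profile with exactly $k$
peaks. Chains, rectangular blocks, regular polygons and regular polytopes are
rigid, so the number of non-radial profiles tends to infinity as $p\to m$. On
the other hand, a packing can be a limit of profiles only if it is
\emph{balanced}, that is, a critical point of the moment of inertia among
packings.
\end{abstract}

\section{Introduction}

We study the possible shapes of blow up for the porous medium equation with
source
\begin{equation}\label{eq1}
u_t=\Delta u^m+u^p,\qquad (x,t)\in\real^N\times(0,T),
\end{equation}
with $N\geq2$ and $p>m>1$. Its backward self-similar solutions can be written as
\begin{equation}\label{SSform}
u(x,t)=\tau^{-1/(p-1)}f\big(x\,\tau^{-(p-m)/(2(p-1))}\big),\qquad
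\tau=(p-1)(T-t),
\end{equation}
where the profile $f=f(y)$ solves
\begin{equation}\label{SSeq}
\Delta f^m-b\,y\cdot\nabla f-f+f^p=0,\qquad b=\frac{p-m}{2}.
\end{equation}

For $m=1$ and Sobolev subcritical $p$, all bounded solutions of \eqref{SSeq} are
constant \cite{GK}. For $m>1$ there are many others. Profiles in one dimension
and radial profiles are treated in \cite[Chapter IV]{S4}, and supercritical
exponents in \cite{GV,IS3}. Iagar and S\'anchez \cite{IS2} obtained multiple
radial profiles for $N\geq2$ and $p$ close to $m$, some of them with a dead core.
All these results concern an ordinary differential equation.

In 1984 Kurdyumov, Kurkina, Potapov and Samarskii \cite{KKPS1,KKPS2} found by
numerical computation that \eqref{SSeq} also has localized solutions without
radial symmetry, whose maxima form regular patterns. They called this the
\emph{architecture} of multidimensional thermal structures. Further computations
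are in \cite{KN}, and \cite{DDV} surveys the subject. Two questions arise: do
these profiles exist, and which arrangements of the maxima are possible? To our
knowledge, no non-radial decaying solution of \eqref{SSeq} has been proved to
exist for any $p>m>1$. Shooting is not available, the equation degenerates where
$f=0$, and no variational structure is known for it when $m\neq1$.

The limit case $p=m$ is well understood \cite{CEF,CPE}. The function $g=f^m$ then
solves
\begin{equation}\label{bump}
\Delta g+g-g^{1/m}=0.
\end{equation}
This equation has a radial ground state $w$, which we call the \emph{bump},
supported in a closed ball of some radius $\rho$. Any sum of translates of $w$
with non-overlapping supports is again a solution.

Our starting point is an idea of Iagar and S\'anchez \cite{IS1} for the
one-dimensional weighted equation $u_t=(u^m)_{xx}+|x|^{\sigma}u^m$. They place
$k$ bumps of the case $\sigma=0$ end to end. For $\sigma>0$, a surface that the
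flow crosses in only one direction prevents the profile from vanishing between
the bumps. Shifting the chain to the left and to the right gives errors of
opposite signs, and so a true profile with $k$ maxima. We carry this idea to
\eqref{SSeq} in several dimensions, where the chain becomes a packing of balls.

\medskip

\noindent\textbf{Main results.} We fix $N\geq2$ and $m>1$, and first specify the
objects involved.

\begin{definition}\label{def1}
A \textbf{good profile} is a continuous function $f\geq0$, $f\not\equiv0$, with
$f^m\in H^1_{\rm loc}(\real^N)$, which solves \eqref{SSeq} in distributions and
satisfies $f(y)\leq C|y|^{-2/(p-m)}$ for some $C>0$.

A \textbf{packing} is a point $a=(a_1,\dots,a_k)\in(\real^N)^k$ with
$|a_i-a_j|\geq2\rho$ for $i\neq j$. Pairs with equality are its
\textbf{contacts}. We set $G_a=\sum_iw(\cdot-a_i)$. The packing is
\textbf{balanced} if there are numbers $\omega_{ij}=\omega_{ji}\geq0$, equal to
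zero except on contacts, with
\begin{equation}\label{balance}
a_i=\sum_j\omega_{ij}(a_i-a_j),\qquad 1\leq i\leq k.
\end{equation}
Let $\Gamma\subset O(N)$ be the group of symmetries of $\{a_1,\dots,a_k\}$,
acting on indices by $\gamma a_i=a_{\gamma(i)}$. Let $\cX$ be the space of all
$v\in(\real^N)^k$ with $v_{\gamma(i)}=\gamma v_i$ for all $\gamma\in\Gamma$. The
packing is \textbf{rigid} if $v=0$ is the only element of $\cX$ such that
\begin{equation}\label{rigid}
(a_i-a_j)\cdot(v_i-v_j)\geq0\ \text{ on all contacts},\qquad
\sum_ia_i\cdot v_i\leq0.
\end{equation}
\end{definition}

If $f$ is a good profile, then \eqref{SSform} satisfies
$u\leq C|x|^{-2/(p-m)}$, so it blows up only at the origin. Conditions
\eqref{balance} and \eqref{rigid} both refer to minimizing the moment of inertia
$\sum|a_i|^2$ among packings, a classical problem of discrete geometry
\cite{GS}. The first is the Lagrange multiplier rule. Rigidity says that every
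admissible symmetric displacement increases the moment to first order.

\begin{theorem}[Existence of profiles with prescribed architecture]
\label{th.exist}
Let $a$ be a rigid packing of $k\geq2$ balls. There is $p_0>m$ such that for
every $p\in(m,p_0)$ equation \eqref{SSeq} has a $\Gamma$-invariant good profile
$f_p$, and $f_p^m\to G_a$ uniformly in $\real^N$ as $p\to m$. The profile $f_p$
has \textbf{exactly $k$} positive local maxima, one near each $a_i$, and it is
not radially symmetric about any point.
\end{theorem}

Rigidity is easy to check in examples, which gives the following answer to the
first question.

\begin{theorem}[Multiplicity of non-radial profiles]\label{th.mult}
The following packings, centered at the origin, are rigid:

(a) any block of $n_1\times\dots\times n_N\geq2$ points of a cubic lattice of
step $2\rho$;

(b) the vertices of any regular polygon, or convex regular polytope of dimension
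at most $N$, with edge $2\rho$.

\noindent In particular, for every $k$ there is $p_k>m$ such that for
$p\in(m,p_k)$ there are \textbf{at least $k$} pairwise non-congruent non-radial
good profiles.
\end{theorem}

At $p=m$ the bumps can be placed freely. The last result shows that this freedom
is lost as soon as $p>m$. It assumes no symmetry.

\begin{theorem}[Non-existence near unbalanced packings]\label{th.nonexist}
Let $f_n$ be good profiles for exponents $p_n>m$, $p_n\to m$. If $f_n^m\to G_a$
locally uniformly for some packing $a$, then $a$ is balanced.
\end{theorem}

\noindent\textbf{Techniques of the proofs and organization of the paper.} The
drift in \eqref{SSeq} pushes the bump at $a_i$ outwards with a force
proportional to $b\,a_i$. Touching bumps attract each other, and \eqref{balance}
is the equilibrium of these forces. The difficulty is that the attraction is
created at the free boundary, where the equation cannot be linearized. We do not
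compute it. Instead, the concavity of $g^{1/m}$ lets us write it as the integral
of a \emph{non-negative density}, which concentrates at the contact points. This
sign plays the role of the one-way surface of \cite{IS1}, and the
Leray--Schauder degree replaces their intermediate value argument. Balancing
conditions of this kind are familiar from gluing constructions for constant mean
curvature surfaces \cite{Ka} and from clusters of spikes in non-degenerate
elliptic equations \cite{KW}.

Section \ref{sec.local} contains the local analysis of one bump. In Section
\ref{sec.force} we derive the balance of forces and prove Theorem
\ref{th.nonexist}. Theorems \ref{th.exist} and \ref{th.mult} are proved in
Section \ref{sec.exist}.

\section{The bump. Local analysis}\label{sec.local}

From now on the variable of the profile is called $x$, and
$$
g=f^m,\qquad s=\frac1m\in(0,1),\qquad q=\frac pm=1+2sb,\qquad
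\kappa=\frac{2}{1-s}>2.
$$
For $g<0$ we understand $g^s=-|g|^s$. Equation \eqref{SSeq} becomes
\begin{equation}\label{geq}
-\Delta g+g^s+b\,x\cdot\nabla g^s=g^q,
\end{equation}
where $\langle x\cdot\nabla g^s,\phi\rangle=-\int g^s\dv(x\phi)$. We also set
$V(g)=g^{1+s}/(1+s)-g^2/2$.

We use the following standard regularity. Let $g\in H^1_{\rm loc}$ solve
$\Delta g=\dv(bxg^s)+h$ with $b\leq1$ and $|h|\leq C(1+|g|^s)$. Since $s<1$, a
bootstrap with the Calder\'on--Zygmund estimates bounds $g$ locally in some
$C^{1,\alpha}$ in terms of its local $L^2$ norm. The same holds up to a smooth
boundary on which $g=0$. In the equations below, $g$ is moreover of class $C^2$
near any point where it is positive and the reaction term is continuous.

The facts in the next two lemmas are essentially known \cite{CEF,CPE}. We give
short proofs in the form we need.

\begin{lemma}[The bump]\label{lem.bump}
Equation \eqref{bump} has a radial solution $w\in C^2(\real^N)$ which is
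positive exactly in a ball $B=B_\rho(0)$, with $w'<0$ on $(0,\rho)$ and
$w''(0)<0$. With $d=\rho-|x|$,
\begin{equation}\label{edge}
w\asymp d^\kappa,\qquad |w'|\asymp d^{\kappa-1},\qquad
|D^2w|\leq Cd^{\kappa-2}\qquad\text{as }d\to0^+.
\end{equation}
Moreover, $Q(\psi):=\int_B|\nabla\psi|^2+(sw^{s-1}-1)\psi^2\geq0$ for all
$\psi\in H^1_0(B)$ with $\int w^s\psi=0$.
\end{lemma}

\begin{proof}
Minimize $\int|\nabla g|^2-g^2$ over $H^1\cap L^{1+s}$ subject to
$\int|g|^{1+s}=1$. The infimum is negative by scaling, and finite by the
Gagliardo--Nirenberg inequality. A radially non-increasing minimizing sequence
is compact in $L^2$, so by homogeneity the infimum is attained. A multiple $w$
of the minimizer solves \eqref{bump}. Comparison with $c(r_0-|x|)_+^\kappa$, for
$c$ small and $r_0$ large, shows that its support is compact. If $w'$ and $w''$
vanished at the same $r\in[0,\rho)$, then $w(r)=1$ and hence $w\equiv1$. This
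gives the strict signs.

Near $r=\rho$ we have $w''>0$, and therefore
$$
0\leq\tfrac12w'(r)^2-V(w(r))=\int_r^\rho\frac{N-1}{z}\,w'(z)^2\,dz
\leq Cw(r)|w'(r)|.
$$
Thus $w'^2\asymp w^{1+s}$, and \eqref{edge} follows. The inequality $Q\geq0$ for
$\psi\in C_c^\infty(B)$ with $\int w^s\psi=0$ is the second variation at the
minimizer. As $w^{s-1}\asymp d^{-2}$, Hardy's inequality extends it to
$H^1_0(B)$.
\end{proof}

Let $L=-\Delta+sw^{s-1}-1$. It is a symmetric Fredholm operator from $H^1_0(B)$
to its dual, and
\begin{equation}\label{Lid}
L\,\partial_lw=0,\qquad Lw=(s-1)w^s,\qquad L(-x\cdot\nabla w)=2(w^s-w).
\end{equation}

\begin{lemma}[Analysis of the kernel]\label{lem.ker}
The kernel of $L$ is spanned by $\partial_1w,\dots,\partial_Nw$. If
$\int w^s\psi=0$ and $Q(\psi)=0$, then $\psi\in\ker L$.
\end{lemma}

\begin{proof}
In the second claim, $L\psi=cw^s$ by Lemma \ref{lem.bump}, and testing with $w$
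gives $c=0$.

For the first claim we decompose in spherical harmonics. In degree one, the
solution regular at the origin is a multiple of $w'$. Since $Q\geq0$ in degree
one, $Q>0$ in higher degrees. For radial functions we use the argument of
\cite{CGNT}. By \eqref{Lid}, a radial $\psi\in\ker L\setminus\{0\}$ is
orthogonal to $w^s$ and to $w$, so it has a zero $r_1\in(0,\rho)$. Suppose that
it has a second one. A non-trivial combination of its restrictions to the first
two nodal regions is then orthogonal to $w^s$ and annuls $Q$. It thus lies in
$\ker L$ and vanishes on an open set, which is impossible. Hence $\psi$ changes
sign only at $r_1$, and so does $w-w(r_1)^{1-s}w^s$. This contradicts their
orthogonality.
\end{proof}

We fix a field $\zeta(x)=\zeta_0(|x|)\,x\in C_c^\infty(B_{\rho/2};\real^N)$ with
$\zeta_0\geq0$, normalized by $\int\zeta\otimes\nabla w=-I$. We call
$\phi\in C^1(B)$ \emph{admissible} if
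$|\phi|+d|\nabla\phi|\leq Cd^{\kappa-1}$ and $L\phi$ is bounded. For example,
$\chi\,\partial_lw$ is admissible for every smooth $\chi$.

\begin{lemma}[The dual problem]\label{lem.dual}
If $|h|\leq w^s$, there are $z\in\real^N$ and an admissible $\phi$ with
$L\phi=h-z\cdot\zeta$. Both $|z|$ and the constant in the bound for $\phi$ are
bounded independently of $h$.
\end{lemma}

\begin{proof}
With $z=-\int h\nabla w$ the right hand side is orthogonal to $\ker L$. So there
is a solution $\phi$ bounded in $H^1_0(B)$, and hence in $C^1_{\rm loc}(B)$. In
a thin layer $\{d<d_0\}$ we have $sw^{s-1}>1$, $\zeta=0$ and, by \eqref{Lid},
$L(-x\cdot\nabla w)\geq w^s$. The weak maximum principle gives
$|\phi|\leq C(-x\cdot\nabla w)\leq Cd^{\kappa-1}$ there. The gradient bound
follows from interior estimates on balls of radius $d/2$.
\end{proof}

\section{The balance of forces. Proof of Theorem \ref{th.nonexist}}
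\label{sec.force}

For $a\in(\real^N)^k$ we write $w_i$, $\zeta_i$, $B_i$, $d_i$, $L_i$ for the
translates by $a_i$ of $w$, $\zeta$, $B$, $d$, $L$. Let
$c_*=\frac1N\int\nabla w^s\cdot\nabla w>0$. The next statement concerns a
sequence, whose index we omit.

\begin{proposition}\label{prop.force}
Let $a^*$ be a packing, let $D=B_{R_1}(0)$ contain the closed balls
$S_i=\overline{B_\rho(a_i^*)}$, and let $K>0$. Suppose that $b\to0^+$,
$a\to a^*$, and that $g\geq0$ are weak solutions of
\begin{equation}\label{forced}
-\Delta g+g^s+b\,x\cdot\nabla g^s-g^q=\sum_i\lambda_i\cdot\zeta_i
\quad\text{in }D,\qquad \lambda_i=-K\int g\,\zeta_i,
\end{equation}
with $g\to G_{a^*}$ uniformly in $\overline D$. Then there are $\theta>0$ and a
sequence $\eps\geq b+|\lambda|$ such that
\begin{equation}\label{overlap}
(2\rho-|a_i-a_j|)_+^\kappa\leq C\eps^\theta,\qquad i\neq j,
\end{equation}
and, along a subsequence, $b/\eps\to\beta\geq0$ and
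\begin{equation}\label{law}
\frac{\lambda_i}{\eps}\to\ell_i=\sum_j\omega_{ij}(a_i^*-a_j^*)-c_*\beta a_i^*.
\end{equation}
Here $\omega_{ij}=\omega_{ji}\geq0$ vanishes except on the contacts of $a^*$,
and $(\beta,\omega)\neq0$.
\end{proposition}

\begin{proof}
We divide the proof into five steps. Constants do not depend on the index of the
sequence, which is taken large. Note that $\lambda\to0$, and that $g$ is bounded
in $C^1_{\rm loc}(D)$.

\step{Step 1. The non-negative density.} Write \eqref{forced} as
$-\Delta g+g^s-g=\cR$, where
$$
\cR=-b\,x\cdot\nabla g^s+(g^q-g)+\sum_i\lambda_i\cdot\zeta_i
=\cR_0+\dv\cR_1,\qquad |\cR_0|+|\cR_1|\leq C(b+|\lambda|).
$$
The function $\psi_i=g-w_i$ tends to zero uniformly in $B_i$ and solves
\begin{equation}\label{psi}
-\Delta\psi_i+(g^s-w_i^s)-\psi_i=\cR\quad\text{in }D.
\end{equation}
In $B_i$ set $\cN_i=w_i^s+sw_i^{s-1}\psi_i-g^s$. By concavity and Taylor's
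formula,
\begin{equation}\label{N}
0\leq\cN_i\leq Cw_i^{s-1}|\psi_i|\min\{1,|\psi_i|/w_i\}.
\end{equation}
Since $w^{s-1}d^{\kappa-1}\asymp d^{\kappa-3}$ is integrable, the quantity
$$
\eps:=b+|\lambda|+\sum_i\int_{B_i}\cN_i\,d_i^{\kappa-1}
$$
is finite and tends to zero.

If $\phi$ is admissible in $B_i$, then $\phi\in H^1_0(B_i)$,
$\Delta\phi\in L^1(B_i)$ and $\nabla\phi$ vanishes on $\partial B_i$. We can
therefore test \eqref{psi} with $\phi$ and integrate by parts, obtaining
\begin{equation}\label{ident}
\int_{B_i}\psi_i\,L_i\phi=\int_{B_i}\cN_i\,\phi+\langle\cR,\phi\rangle.
\end{equation}
Take $\phi$ from Lemma \ref{lem.dual} with $h=w_i^s\operatorname{sign}\psi_i$.
As $\int\psi_i\zeta_i=-\lambda_i/K$, we find
\begin{equation}\label{L1}
\int_{B_i}w_i^s|\psi_i|\leq C\eps.
\end{equation}

\step{Step 2. Pointwise bounds.} In \eqref{psi}, the term $g^s-w_i^s$ has the
sign of $\psi_i$. The local maximum estimate for subsolutions
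\cite[Theorem 4.1]{HL} thus applies to $\pm\psi_i$ on the ball of radius
$d_i(x)/2$ about $x\in B_i$. With \eqref{L1} it gives
\begin{equation}\label{inner}
|\psi_i|\leq C\eps\,d_i^{-A}\quad\text{in }B_i,\qquad A=N+\kappa.
\end{equation}
Let $\theta=1/(A+1)$. We use \eqref{inner} where $d_i\geq\eps^\theta$ and the
Lipschitz bound elsewhere, and get $|\psi_i|\leq C\eps^\theta$ in
$\overline{B_i}$. Hence $|w_i-w_j|\leq C\eps^\theta$ in
$\overline{B_i}\cap\overline{B_j}$. At the point of $\partial B_i$ on the
segment $[a_i,a_j]$, this is \eqref{overlap}.

Fix $R_2<R_1$ such that $D'=B_{R_2}(0)$ contains all $S_i$. Let
$\Phi=c(|x|-R_2)_+^\kappa$, with $c>0$ so small that $\Delta\Phi\leq\Phi^s/4$ in
$D$. In $D\setminus\bigcup\overline{B_i}$ the function $g$ is uniformly small,
so $g^q\leq g^s/2$. At a positive interior maximum of $g-\Phi$ in this set we
would have $x\cdot\nabla g\geq0$, and then
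$$
g^s/2\leq\Delta g\leq\Delta\Phi\leq g^s/4,
$$
which is absurd. Since $g<\Phi$ on $\partial D$, we conclude that
$g\leq C\eps^\theta$ in $D'\setminus\bigcup B_i$.

\step{Step 3. Concentration at the contact points.} We claim that
\begin{equation}\label{H1}
\|\psi_i\|_{H^1(U)}\leq C_U\,\eps\qquad\text{for every open }
U\Subset D'\setminus\bigcup_{j\neq i}S_j.
\end{equation}
Take a cut-off $0\leq\chi\leq1$, equal to $1$ on $U$ and compactly supported in
$D'\setminus\bigcup_{j\neq i}S_j$. On its support $|\psi_i|\leq C\eps^\theta$ by
Step 2. Thus $(g^s-w_i^s)\psi_i\geq sY^{s-1}\psi_i^2$ with
$Y=w_i+C\eps^\theta$. Testing \eqref{psi} with $\chi^{2\nu}\psi_i$, $\nu\geq2$,
gives
$$
\int\chi^{2\nu}\Big(\tfrac12|\nabla\psi_i|^2+sY^{s-1}\psi_i^2\Big)
\leq C\int\chi^{2\nu-2}\psi_i^2+C\eps^2.
$$
Distinguishing whether $\chi^2$ is large or not compared with $Y^{1-s}$, we see
that
$$
C\chi^{2\nu-2}\leq\tfrac s2\chi^{2\nu}Y^{s-1}+C'Y^{(1-s)(\nu-1)}.
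$$
The first term is absorbed by the left hand side. For $\nu$ large,
\eqref{edge} and \eqref{inner} give $Y^{(1-s)(\nu-1)}\psi_i^2\leq C\eps^2$ on
the support of $\chi$. This proves \eqref{H1}.

By \eqref{H1} and the trace inequality, the integrals of $\chi|\psi_i|/\eps$
over the spheres $\{|x-a_i|=r\}$ are bounded uniformly in $r\leq\rho$. Then
\eqref{N} and dominated convergence yield
$$
\frac1\eps\int_{B_i}\chi\,\cN_i\,d_i^{\kappa-1}\leq
C\int_0^\rho(\rho-r)^{\kappa-3}
\min\Big\{1,\frac{\eps^\theta}{w(r)}\Big\}\,dr\to0.
$$
Along a subsequence, the bounded non-negative measures
$\eps^{-1}\cN_i|\nabla w_i|\,dx$ therefore converge to a sum of atoms at the
contact points $x_{ij}=(a_i^*+a_j^*)/2$. We call their masses
$2\rho\,\omega_{ij}$. Since $\nabla w_i$ points towards $a_i$,
\begin{equation}\label{atoms}
\frac1\eps\int_{B_i}\chi\,\cN_i\nabla w_i\to
\sum_j\chi(x_{ij})\,\omega_{ij}(a_i^*-a_j^*)
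\end{equation}
for every continuous $\chi$. By \eqref{edge}, if all $\omega_{ij}$ vanish then
$\eps^{-1}\sum_i\int\cN_id_i^{\kappa-1}\to0$. We may also assume that
$b/\eps\to\beta$ and $\lambda_i/\eps\to\ell_i$.

\step{Step 4. The balance.} With $\phi=\partial_lw_i$, identity \eqref{ident}
reads
$$
0=\int_{B_i}\cN_i\,\partial_lw_i+b\int g^s\dv(x\,\partial_lw_i)
+\int(g^q-g)\,\partial_lw_i-\lambda_{i,l}.
$$
As $w$ is radial, the second integral tends to
$$
-\int(a_i^*+y)\cdot\nabla w^s(y)\,\partial_lw(y)\,dy=-c_*a^*_{i,l}.
$$
The third one, divided by $b$, tends to $2s\int w\log w\;\partial_lw=0$. We
divide by $\eps$, use \eqref{atoms} and obtain \eqref{law}. If $\beta$ and
$\omega$ both vanished, so would $\ell$, and the definition of $\eps$ would give
$\eps=o(\eps)$.

\step{Step 5. Action and reaction.} It remains to show that
$\omega_{ij}=\omega_{ji}$. Fix a contact and a small $r>0$. Let $\chi$ be a
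cut-off supported in $B_r(x_{ij})$, equal to $1$ near $x_{ij}$, with
$|\nabla\chi|\leq C/r$. In this step $C$ does not depend on $r$.

Let $\Theta$ be Lipschitz and non-decreasing on $[0,\sup g]$. We test
\eqref{forced} with $\Theta(g)$ times a cut-off $\tilde\chi$ of
$B_{2r}(x_{ij})$. The drift term equals
$-b\int\dv(x\tilde\chi)\int_0^g\Theta(z)\,d(z^s)$, and we get
\begin{equation}\label{Theta}
\int_{B_r(x_{ij})}\Theta'(g)|\nabla g|^2\leq Cr^{N-1}\sup|\Theta|.
\end{equation}
With $\Theta(g)=(g+\delta)^s$ and $\delta\to0$, this shows that the integral of
$g^{s-1}|\nabla g|^2$ over $B_r(x_{ij})\cap\{g>0\}$ is at most $Cr^{N-1}$.

The stress tensor
$$
T(g)=\nabla g\otimes\nabla g-\big(\tfrac12|\nabla g|^2+V(g)\big)I
$$
satisfies $\dv T(g)=-\cR\nabla g$ in $\{g>0\}$. In $B_r(x_{ij})$ we have
$|\cR\nabla g|\leq Cb(g^{s-1}|\nabla g|^2+1)$. We test with
$\chi\,\Theta_\delta(g)$, where $\Theta_\delta$ increases linearly from $0$ to
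$1$ on $[\delta,2\delta]$. The term containing $\Theta_\delta'$ disappears as
$\delta\to0$, by \eqref{Theta} and because $\nabla g\to0$ uniformly on
$\{g\leq2\delta\}$. Hence
\begin{equation}\label{flux}
\Big|\int T(g)\nabla\chi\Big|\leq Cb\,r^{N-1}.
\end{equation}

On the support of $\nabla\chi$ the balls $B_i$ and $B_j$ are disjoint, and
$\psi=g-w_i-w_j$ is $O(\eps)$ in $H^1$ for fixed $r$, by \eqref{H1}. Let
$T'(w_i)\psi_i$ denote the linearization of $T$, which vanishes outside $B_i$.
On that support,
$$
T(g)=T(w_i)+T(w_j)+T'(w_i)\psi_i+T'(w_j)\psi_j
+O\big(|\nabla\psi|^2+|\psi|^{1+s}\big).
$$
The first two terms are divergence free, and the integral of the last one is
$o(\eps)$. Integrating by parts and using \eqref{bump} and \eqref{ident}, we
find
\begin{align*}
\int\big(T'(w_i)\psi_i\,\nabla\chi\big)_l
&=-\int\psi_i\big(2\nabla\chi\cdot\nabla\partial_lw_i
+\Delta\chi\,\partial_lw_i\big)
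=\int_{B_i}\psi_iL_i(\chi\,\partial_lw_i)\\
&=\int_{B_i}\chi\,\cN_i\,\partial_lw_i+O(b\,r^{N-1}),
\end{align*}
and likewise for $j$. Now \eqref{atoms} and \eqref{flux} give
$2\rho|\omega_{ij}-\omega_{ji}|\leq Cr^{N-1}$. Since $N\geq2$, we finish by
letting $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonexist}]
Call the limit packing $a^*$, and let $g=f_n^m$. Near $y=a_i^*$, the maps
$y\mapsto\int g\,\zeta(\cdot-y)$ converge uniformly to a map which vanishes at
$a_i^*$ with differential $-I$. By Brouwer's theorem they have zeros
$a_i\to a_i^*$. Proposition \ref{prop.force} then applies with $\lambda=0$, so
that
$$
c_*\beta a_i^*=\sum_j\omega_{ij}(a_i^*-a_j^*).
$$
Multiplying by $a_i^*$ and summing, we get
$c_*\beta\sum|a_i^*|^2=4\rho^2\sum_{i<j}\omega_{ij}$. As
$(\beta,\omega)\neq0$, this forces $\beta>0$, and $a^*$ is balanced.
\end{proof}

\section{Global analysis. Existence and multiplicity for $p$ close to $m$}
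\label{sec.exist}

In this section $a^0$ is a rigid packing, with $\Gamma$ and $\cX$ as in
Definition \ref{def1}, and $D=B_{R_1}(0)$ with $R_1=|a^0|+\rho+2$. We let the
bumps move and change their heights, setting
$$
G=\sum_it_iw_i,\qquad a\in\cX,\qquad
t\in\mathcal Y=\{t\in\real^k:\ t_{\gamma(i)}=t_i\text{ for }\gamma\in\Gamma\}.
$$

\subsection{Two preliminary inequalities}

\begin{lemma}\label{lem.coer}
There are $K>0$ and $r,c\in(0,1)$ with the following property. If
$|a-a^0|\leq r$, $|t_i-1|\leq r$ for all $i$, and $\|\psi\|_{H^1(D)}\leq r$,
then
\begin{multline*}
\int_D\Big(|\nabla\psi|^2+\big((G+\psi)^s-G^s\big)\psi-\psi^2\Big)\\
+K\sum_i\Big(\Big|\int\psi\,w_i^s\Big|^2+\Big|\int\psi\,\zeta_i\Big|^2\Big)
\geq c\|\psi\|_{H^1(D)}^2.
\end{multline*}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\psi_n$ with $K=n$ and $r=c=1/n$. A
subsequence of $\psi_n/\|\psi_n\|_{H^1(D)}$ converges to some $\phi$ weakly in
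$H^1(D)$, strongly in $L^2(D)$ and almost everywhere. The failed inequality
shows that $\int\phi^2\geq1/2$, and that $\phi$ is orthogonal to all $w_i^s$ and
$\zeta_i$, now centered at $a_i^0$. Since
$((G+\psi)^s-G^s)\psi\geq s(G+|\psi|)^{s-1}\psi^2$, Fatou's lemma gives
$$
\int_D|\nabla\phi|^2+sG_{a^0}^{s-1}\phi^2-\phi^2\leq0,
$$
where $G_{a^0}^{s-1}=+\infty$ outside the balls. Thus $\phi$ vanishes outside
the balls. Also $\phi/d_i\in L^2(B_i)$, so $\phi\in H^1_0(B_i)$. By Lemmas
\ref{lem.bump} and \ref{lem.ker}, $\phi=z_i\cdot\nabla w_i$ in $B_i$.
Orthogonality to $\zeta_i$ gives $z_i=0$, a contradiction.
\end{proof}

We write $a_{ij}=a_i-a_j$ and $a\cdot v=\sum a_i\cdot v_i$.

\begin{lemma}\label{lem.geom}
Let $\eta>0$ be small and $\hat a=(1+\eta^{3/2})a^0$. If $a\in\cX$ is a packing
with $|a-a^0|\leq\eta$, then $a_{ij}\cdot(a_{ij}-\hat a_{ij})<0$ on its
contacts. If moreover $|a-a^0|=\eta$, then $a\cdot(a-\hat a)>0$.
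\end{lemma}

\begin{proof}
For small $\eta$, a contact of $a$ is a contact of $a^0$. Then
$$
a_{ij}\cdot a^0_{ij}=4\rho^2-\tfrac12|a_{ij}-a_{ij}^0|^2\geq4\rho^2-\eta^2,
$$
which gives the first claim.

Next, there is $c_0>0$ such that $a\cdot(a-a^0)\geq c_0|a-a^0|$ for all packings
$a\in\cX$ near $a^0$. If not, a limit of the unit vectors $(a-a^0)/|a-a^0|$
would satisfy \eqref{rigid}. Hence
$a\cdot(a-\hat a)\geq c_0\eta-C\eta^{3/2}>0$ when $|a-a^0|=\eta$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Take $K,r,c$ from Lemma \ref{lem.coer}, and fix $\eta\leq r$ as in Lemma
\ref{lem.geom}. We first solve a truncated problem in $B_R=B_R(0)$, with
$R\geq R_1+2$. All terms $o(1)$ refer to $b\to0$ and are uniform in $R$.

\step{Step 1. The truncated problem.} Let $M(x)=2kw(0)+1$ in $D$ and
$M(x)=2^{-1/(1-s)}$ outside $D$. Set $n(x,g)=\min\{g_+,M(x)\}^q$, so that
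$n\leq g_+^s/2$ outside $D$. Let $H$ be the space of $\Gamma$-invariant
functions of $H^1_0(B_R)$, with
$\|\psi\|^2=\int_{B_R}|\nabla\psi|^2+\int_D\psi^2$. We define
\begin{gather*}
\mathcal U=\big\{a\in\cX:\ |a-a^0|<\eta,\
|a_{ij}|>2\rho-1/|\log b|\text{ for }i\neq j\big\},\\
\mathcal O=\{\psi\in H:\|\psi\|<r\}\times\mathcal U\times
\{t\in\mathcal Y:|t_i-1|<r\text{ for all }i\}.
\end{gather*}
For $(\psi,a,t)\in\overline{\mathcal O}$ put $g=G+\psi$ and
\begin{gather*}
\lambda_i=-K\int\psi\,\zeta_i=-K\int g\,\zeta_i,\qquad
\mu_i=t_i^s-t_i-K\int\psi\,w_i^s,\\
\cE=-\Delta g+g^s+b\,x\cdot\nabla g^s-n(x,g)
-\sum_i\big(\mu_iw_i^s+\lambda_i\cdot\zeta_i\big).
\end{gather*}
Then $\lambda\in\cX$ and $\mu\in\mathcal Y$. The distribution $\cE$ is
$\Gamma$-invariant, so it vanishes as soon as it vanishes on $H$. We identify
$H^*$ with $H$ through the Dirichlet product. The map $(\cE,\lambda,\mu)$ is
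then a compact perturbation of the identity, since $g\mapsto g^s$ is compact
from $H$ to $L^2(B_R)$. We look for a zero of this map.

\step{Step 2. An a priori bound.} We claim that
\begin{equation}\label{apriori}
\langle\cE,\psi\rangle\geq c\|\psi\|^2-o(1)\quad\text{on }\overline{\mathcal O}.
\end{equation}
Since $-\Delta G=G-\sum t_iw_i^s$, we have
\begin{align*}
\langle\cE,\psi\rangle={}&\int|\nabla\psi|^2+(g^s-G^s)\psi-(n(x,g)-G)\psi
+\Big(G^s-\sum_i(t_iw_i)^s\Big)\psi\\
&+b\langle x\cdot\nabla g^s,\psi\rangle
+K\sum_i\Big(\Big|\int\psi\,w_i^s\Big|^2+\Big|\int\psi\,\zeta_i\Big|^2\Big).
\end{align*}
The overlaps of the balls tend to zero, so $G^s-\sum(t_iw_i)^s=o(1)$ uniformly.
In $D$ we have $|n(x,g)-G|\leq|\psi|+Cb$. Outside $D$ we have $G=0$ and
$(g^s-n(x,g))\psi\geq|\psi|^{1+s}/2$. Finally,
$$
\langle x\cdot\nabla g^s,\psi\rangle
=-\frac{Ns}{1+s}\int|g|^{1+s}+\int g^s\dv(xG)
\geq-N\int_{B_R\setminus D}|\psi|^{1+s}-C.
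$$
Lemma \ref{lem.coer} now gives \eqref{apriori}.

In particular, zeros of $\cE$ satisfy $\|\psi\|=o(1)$. By elliptic regularity,
also $\psi=o(1)$ uniformly in $\overline D$. Suppose that in addition $\mu=0$.
Then $t_i=1+o(1)$, and $g>0$ on the supports of the $\zeta_i$. Testing with the
negative part $g_-$ gives
$$
\int|\nabla g_-|^2+\Big(1-\frac{bNs}{1+s}\Big)\int|g_-|^{1+s}=0,
$$
so $g\geq0$. As $g\leq M$ in $D$, the function $g$ solves \eqref{forced}.

\step{Step 3. The degree.} For $\tau\in[0,1]$ consider the map
$$
\big(\cE,\ (1-\tau)\lambda-\tau(a-\hat a),\ \mu\big).
$$
We claim that it has no zero on $\partial\mathcal O$ if $b$ is small,
independently of $R$. Otherwise take a sequence of such zeros with $b\to0$. By
Step 2, $\|\psi\|\to0$ and $t_i\to1$, so $a\in\partial\mathcal U$. Along a
subsequence $a$ tends to a packing $a^*\in\cX$ with $|a^*-a^0|\leq\eta$, and
Proposition \ref{prop.force} applies.

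Since $\hat a\in\mathcal U$, we have $\tau<1$, and so
$\lambda\cdot(a-\hat a)\geq0$. With $v=a^*-\hat a$, formula \eqref{law} gives
\begin{equation}\label{sign}
0\leq\ell\cdot v=\sum_{i<j}\omega_{ij}\,a^*_{ij}\cdot v_{ij}
-c_*\beta\,a^*\cdot v.
\end{equation}
By Lemma \ref{lem.geom}, $a^*_{ij}\cdot v_{ij}<0$ on the contacts of $a^*$. Up
to a further subsequence, one of two cases occurs.
\begin{itemize}
\item $|a-a^0|=\eta$. Then $a^*\cdot v>0$ by Lemma \ref{lem.geom}.
\item $|a_{ij}|=2\rho-1/|\log b|$ for some pair. Then \eqref{overlap} gives
$\eps\geq c'|\log b|^{-\kappa/\theta}$, and so $\beta=0$.
\end{itemize}
In both cases the right hand side of \eqref{sign} is negative, because
$(\beta,\omega)\neq0$. This proves the claim.

So $(\cE,\lambda,\mu)$ has the same degree on $\mathcal O$ as
$(\cE,\hat a-a,\mu)$. We next deform $\mu_i$ linearly into $t_i^s-t_i$. No zero
appears on $\partial\mathcal O$, since $\|\psi\|=o(1)$ at zeros of $\cE$. Last,
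we deform $\cE$ linearly into $\psi$, which is allowed by \eqref{apriori}. The
resulting map $(\psi,\hat a-a,(t_i^s-t_i)_i)$ has degree $\pm1$. Hence
$(\cE,\lambda,\mu)$ has a zero in $\mathcal O$.

\step{Step 4. Removing the truncation.} We have found $g=g_R\geq0$ in $H$ with
$$
-\Delta g+g^s+b\,x\cdot\nabla g^s=n(x,g)\ \text{ in }B_R,\qquad
|g-G_{a^0}|\leq C\eta+o(1)\ \text{ in }\overline D.
$$
At a positive local maximum outside $\overline D$ we would have
$g^s\leq n\leq g^s/2$. Therefore $g\leq\max_{\partial D}g=o(1)$ outside $D$. The
truncation is thus inactive, and $g$ solves \eqref{geq} in $B_R$.

We now fix $b$ and prove decay, with constants independent of $R$. Let
$h=h(|x|)>0$. At a positive local maximum of $g/h$ outside $\overline D$, we
have $\nabla g/g=\nabla h/h$ and $\Delta g/g\leq\Delta h/h$. Equation
\eqref{geq} then gives
\begin{equation}\label{maxp}
1+bs\,\frac{|x|h'}{h}\leq g^{1-s}\,\frac{\Delta h}{h}+g^{q-s}.
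\end{equation}
For $h=|x|^{-\gamma}$ with $\gamma=1/(4bs)$, this implies
$3/4\leq C|x|^{-2}+1/2$, which fails for large $|x|$. As $g$ is bounded and
vanishes on $\partial B_R$, we deduce $g\leq C|x|^{-\gamma}$.

Next take $h=|x|^{-1/(bs)}\exp(-|x|^{-\delta})$ with $0<\delta<\gamma(1-s)$. Now
\eqref{maxp} implies $bs\delta|x|^{-\delta}\leq C|x|^{-\gamma(1-s)}$, which
again fails for large $|x|$. Hence $g\leq C|x|^{-1/(bs)}$, that is,
$g^s\leq C|x|^{-2/(p-m)}$.

By the local $C^{1,\alpha}$ bounds, a subsequence of $g_R$ converges as
$R\to\infty$ to a $\Gamma$-invariant solution $g$ of \eqref{geq} in $\real^N$.
Then $f=g^s$ is a good profile, and $|g-G_{a^0}|\leq C\eta+o(1)$ everywhere.
Since $\eta$ is arbitrarily small, we can select profiles $f_p$ with
$f_p^m\to G_{a^0}$ uniformly.

\step{Step 5. The peaks.} At a positive local maximum, \eqref{geq} gives
$g^q\geq g^s$, so $g\geq1$. On $\{G_{a^0}\geq1/2\}$ the convergence holds in
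$C^2$. The only critical points of $G_{a^0}$ in this set are the $a_i^0$, and
they are non-degenerate maxima. So for $p$ near $m$ there are exactly $k$
positive local maxima, all isolated. A radial function in dimension $N\geq2$ has
at most one isolated local maximum, so $f_p$ is not radial.
\end{proof}

\subsection{Multiplicity}

\begin{proof}[Proof of Theorem \ref{th.mult}]
Let $v\in\cX$ satisfy \eqref{rigid}.

(a) Choose the axes $e_l$ along the lattice, so that $\Gamma$ contains the
coordinate reflections. Along any row parallel to $e_l$, the component
$v_i\cdot e_l$ is non-decreasing by \eqref{rigid}, and it is odd in
$a_i\cdot e_l$ by symmetry. So all products $(a_i\cdot e_l)(v_i\cdot e_l)$ are
non-negative. Their sum is at most zero, so they all vanish. Together with
oddness, this gives $v=0$.

(b) Here $\Gamma$ is transitive on the vertices, and the stabilizer of $a_i$
fixes only the line $\real a_i$. Thus $v=za$ with $z\in\real$. A contact gives
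$z\geq0$, and the last inequality in \eqref{rigid} gives $z\leq0$.

Finally, we apply Theorem \ref{th.exist} to the chains of $2,\dots,k+1$ balls.
The resulting profiles have different numbers of maxima.
\end{proof}

\noindent\textbf{Remarks.} 1. For two or three balls our results identify all
limit packings. Summing \eqref{balance} over a connected component of the
contact graph shows that its center of mass is the origin. For $k\leq3$ the
graph is therefore connected. If $k=3$ and there are only two contacts, the
origin lies on both lines of contact. Either these lines coincide, or the origin
is the middle center, and then the centers are collinear as well. So the only
balanced packings are the pair, the straight chain and the equilateral triangle.
Each of them is attained, by Theorem \ref{th.mult}.

\medskip

\noindent 2. The threshold $p_0$ depends on the packing and is not explicit, so
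we do not determine the full range of $p$ in which a given structure exists. We
also leave open the packings that are balanced but not rigid, as well as the
uniqueness and stability of the profiles.

\end{document}
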